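# Sharp tails and optimal relaxation rates for non-factorised kinetic Fokker–Planck equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the kinetic Fokker–Planck equation with potential $\langle x\rangle^\alpha/\alpha$ and local equilibrium $\exp(-\langle v\rangle^\beta/\beta)$. Its steady state is not explicit when $\beta\ne2$. For all $\alpha,\beta>0$ and in every dimension, we prove pointwise upper and lower bounds on the steady state with matching exponents. We determine exactly when convergence to it is exponential. In all other cases we find the optimal stretched-exponential rate, with a lower bound valid for every bounded, compactly supported probability density.

## 1. Results

Let $d\ge1$ and $\alpha,\beta>0$. For $z=(x,v)\in\mathbb R^{2d}$ put
$$r=\sqrt{1+|x|^2},\quad w=\sqrt{1+|v|^2},\quad U=\frac{r^\alpha}\alpha,\quad B=\frac{w^\beta}\beta,\quad b=\nabla B=w^{\beta-2}v,\quad E=\frac{w^2}2+U .$$
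We study
$$\partial_tf=L^*f:=-v\cdot\nabla_xf+\nabla U\cdot\nabla_vf+\nabla_v\cdot(\nabla_vf+bf).\tag{1.1}$$

### Previous results

A unique stationary probability density $G$ is known to exist, with the following rates of convergence in $L^1$.

- Cao proved exponential convergence for $\alpha\ge1$, $\beta\ge2$ [5], and treated $\alpha<1$, $\beta=2$ [4].
- Bouin and Ziviani [2] obtained the rate $\exp(-ct^{\min(1,\beta/2)})$ for $\alpha>1$. They asked how $G$ decays in $x$ and $v$, and suggested $G\approx\exp(-\delta E^{\beta/2})$ for $\beta<2$.
- Bouin [1] obtained the rate $\exp(-ct^{\min(1,\beta/2)\alpha/(2-\alpha)})$ for $\alpha\le1$, and conjectured its optimality for $\beta\ge2$.

These are one-sided estimates: upper bounds on the rate and on moments of $G$. Mian and Nguyen [11] construct Lyapunov functions for related equations with nonlinear damping.

### New results

Set $\alpha_*=2/(3-\beta)$ and $s_*=\beta/(3-\beta)$, both equal to $+\infty$ if $\beta\ge3$. The following five regimes partition the parameters.

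| Regime | Parameters | Exponent $s$ |
|---|---|---|
| (D) diffusion | $\alpha\le\min(1,s_*)$ | $\alpha$ |
| (J) one long jump | $\beta<\frac32$, $s_*<\alpha\le\alpha_*$ | $\frac{\beta}{3-\beta}$ |
| (V) terminal velocity | $\beta\ge\frac32$, $1<\alpha\le\alpha_*$ | $1+\frac{(\alpha-1)(2\beta-3)}{\beta-1}$ |
| (S) sticky turning points | $d=1$, $\beta<\frac12$, $\alpha_*<\alpha<1$ | $\frac\alpha4-\frac{(1-2\beta)(1-\alpha)}{2(1-\beta)}$ |
| (H) Hamiltonian | $\alpha>\alpha_*$, outside (S) | $\frac{\alpha\beta}2$ |

Define $N=r^s+w^\beta$, except in (S), where $N=E^{s/\alpha}$.

**Theorem 1 (steady state).** There are $c,C>0$, depending only on $d,\alpha,\beta$, such that
$$c\,e^{-CN(z)}\le G(z)\le C\,e^{-cN(z)}\qquad\text{for all }z\in\mathbb R^{2d}.$$

Next define
$$\gamma=\begin{cases}
s/(2-\alpha)&\text{if }\alpha<1,\\
\beta/(2-\beta)&\text{if }\alpha\ge1,\ \beta<1,\\
3/5&\text{if }\alpha=\beta=1,\\
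\dfrac{\beta(\beta-1)}{(3-\beta)(\beta-\alpha)}&\text{if }1<\beta<\frac32,\ \ 1\le\alpha<\dfrac{2\beta(2-\beta)}{3-\beta},\\
1&\text{otherwise.}
\end{cases}$$
In the first four cases $\gamma<1$.

**Theorem 2 (optimal rate).** Let $f_t$ solve (1.1), with $f_0$ a probability density.

(a) For every $\delta>0$ there are $c,C>0$, independent of $f_0$, such that
$$\|f_t-G\|_{L^1}\le Ce^{-ct^\gamma}\int e^{\delta N}f_0\qquad(t\ge0).$$

(b) If $\gamma<1$, then for every bounded, compactly supported $f_0$ there are $c,C>0$ such that
$$\|f_t-G\|_{L^1}\ge c\,e^{-Ct^\gamma}\qquad(t\ge0).$$

These theorems have the following consequences.

- The order $-\log G\asymp E^{\beta/2}$ suggested in [2] holds at infinity exactly when $\beta=2$, or when $\alpha\ge\alpha_*$ outside (S).
- Convergence is exponential exactly when $\gamma=1$. For the harmonic potential the threshold is $\beta\ge1$, whereas [2, 5] require $\beta\ge2$.
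- Bouin's exponent $\alpha/(2-\alpha)$ for $\alpha<1$, $\beta\ge2$ is optimal, as he conjectured.
- For $\beta<2$, the exponent $\gamma$ is strictly larger than those of [1, 2], except when $\alpha_*\le\alpha<1$ outside (S). There the exponent of [1] is optimal.

Sharpness refers to the exponents. We do not identify the best constants $c,C$.

The cell corrector of §3.4 is Bouin's idea [1], and the cross term $x\cdot v$ is classical. Regime (J) reflects a single large velocity excursion, a mechanism familiar from anomalous large deviations [12]. Lower bounds on rates are often obtained by comparing tails [3, 9]. We use instead a renewal argument based on Nummelin's splitting [13].

## 2. Preliminaries

Equation (1.1) governs the law of the diffusion $Z=(X,V)$ with generator
$$L=T+\Delta_v-b\cdot\nabla_v,\qquad T=v\cdot\nabla_x-\nabla U\cdot\nabla_v.$$
Write $P_t$ for its semigroup and $\pi=G\,dz$. Since $TE=0$ and $b\cdot v=w^\beta-w^{\beta-2}$,
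$$LE^\lambda\le E^{\lambda-1}(C-cw^\beta)\qquad(\lambda>0).\tag{2.1}$$
In particular $Z$ does not explode.

For every compact set $\mathcal K$ there is $c>0$ with
$$P_1(z,dz')\ge c\,\mathbf 1_{\mathcal K}(z')\,dz'\qquad(z\in\mathcal K).\tag{2.2}$$
Indeed, consider the Girsanov density with respect to the Gaussian process $dX=V\,dt$, $dV=\sqrt2\,dW$. As $b+\nabla U=\nabla_v(B+v\cdot\nabla U)$, Itô's formula expresses this density as a positive continuous function of the path. The Gaussian bridges depend continuously on their endpoints, and (2.2) follows. By (2.2) and Hörmander's theorem, an invariant probability has a smooth positive density.

**Conventions.** In Sections 3 and 5, inequalities are asserted *outside a compact set*, chosen after all other parameters. The symbol $o(\cdot)$ refers to $z\to\infty$ in the region considered. Constants may depend on parameters already fixed. Auxiliary letters are local to each subsection unless recalled.

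A *min-function* is the minimum of finitely many functions, its branches, that are smooth outside a compact set. A branch is *active* where it attains the minimum. A differential inequality for a min-function is required of every active branch.

Throughout,
$$\xi=w/\sqrt E\le\sqrt2,\qquad R=(\alpha E)^{1/\alpha},\qquad F=R^{\alpha-1}=\alpha E/R.$$
Thus $r/R=(1-\xi^2/2)^{1/\alpha}$. Since $T(x\cdot v)=|v|^2-\alpha U(1-r^{-2})$, for small $\xi_0$ and outside a compact set,
$$T(x\cdot v)\le2E,\qquad T(x\cdot v)\le-cE\ \text{ where }\xi\le\xi_0.\tag{2.3}$$

## 3. Lyapunov functions

Put $\mathcal H[\Phi]=L\Phi+\kappa|\nabla_v\Phi|^2$, so that $Le^{\kappa\Phi}=\kappa e^{\kappa\Phi}\mathcal H[\Phi]$.

**Proposition 3.** There is a min-function $\Phi\asymp N$ such that $\mathcal H[\Phi]\le-cN^{1-1/\gamma}$ for all small $\kappa>0$.

We often use the following rule. If $Y\to\infty$, $\sigma>0$ and $\kappa$ is small, then
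$$LY\le-D\ \text{ and }\ Y^{\sigma-1}|\nabla_vY|^2\lesssim D\quad\Longrightarrow\quad\mathcal H[Y^\sigma]\le-cY^{\sigma-1}D.\tag{3.1}$$
This follows from
$$\mathcal H[Y^\sigma]=\sigma Y^{\sigma-1}\big(LY+((\sigma-1)Y^{-\sigma}+\kappa\sigma)Y^{\sigma-1}|\nabla_vY|^2\big).$$

### 3.1. The case $\alpha\ge\max(1,\alpha_*)$, $(\alpha,\beta)\ne(1,1)$

Here $\beta<3$, $N\asymp E^{\beta/2}$ and $r\lesssim E^{(3-\beta)/2}$. For small $\varepsilon$,
$$Y=E^{2-\beta/2}+\varepsilon\,x\cdot v\asymp E^{2-\beta/2}.$$
We have $L(x\cdot v)=|v|^2-\alpha U(1-r^{-2})-x\cdot b$. The last term is bounded as follows.

- If $\beta>1$, then $|x\cdot b|\lesssim\xi^{\beta-1}E$.
- If $\beta\le1<\alpha$, then $|x\cdot b|=o(E)$.
- If $\beta<1=\alpha$, then $|x\cdot b|\le\|b\|_\infty U$, with $\|b\|_\infty<1$.

So $L(x\cdot v)\le CE$, and $L(x\cdot v)\le-cE$ for small $\xi$. By (2.1), $LE^{2-\beta/2}\le(o(1)-c\xi^\beta)E$. Hence $LY\le-cE$ for small $\varepsilon$.

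Also $|\nabla_vY|^2\lesssim E^{3-\beta}$. Take $\sigma=\beta/(4-\beta)$, so that $Y^{\sigma-1}\asymp E^{\beta-2}$. By (3.1), $\Phi=Y^\sigma$ satisfies
$$\mathcal H[\Phi]\le-cE^{\beta-1}.\tag{3.2}$$
This gives Proposition 3, with $\gamma=\beta/(2-\beta)$ if $\beta<1$ and $\gamma=1$ otherwise.

### 3.2. The case $\alpha=\beta=1$

Let $\zeta=E^{-7/6}x\cdot v$, $h(\zeta)=\arctan(\zeta+2)$ and $\Phi=E^{1/2}+\varepsilon h(\zeta)$. From $L(x\cdot v)\le w^2$, $|LE^{-7/6}|\lesssim wE^{-13/6}$ and $r\le E$ we get
$$L\zeta\le Cw^2E^{-7/6}=o(wE^{-1/2}),\qquad|\nabla_v\zeta|\lesssim E^{-1/6}.$$
Moreover $0<h'\le1$ and $|\nabla_vE^{1/2}|^2\lesssim wE^{-1/2}$. For small $\kappa$, therefore,
$$\mathcal H[\Phi]\le(C-cw)E^{-1/2}+\varepsilon h''(\zeta)|\nabla_v\zeta|^2+C\kappa\varepsilon^2E^{-1/3}.$$
Where $w\ge E^{1/6}$, the first term dominates if $\varepsilon$ is small. Where $w\le E^{1/6}$, we have $|\zeta|\le1$, $h''(\zeta)\le-c$ and $|\nabla_v\zeta|\sim E^{-1/6}$. In both regions $\mathcal H[\Phi]\le-cE^{-1/3}$, and $E^{-1/3}\asymp N^{1-5/3}$.

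### 3.3. The case $1<\alpha<\alpha_*$

Here $\beta>1$. Put
$$q=\frac{\alpha-1}{\beta-1},\quad u=r^q,\quad e=\frac xr,\quad y=\frac vu,$$
$$\ell=\max(\beta,3-\beta),\quad k=\ell+\beta-2\ge1,\quad\lambda=1+q(k-1).$$
Then $\nabla U=u^{\beta-1}e$ and $Lr^\lambda=\lambda u^ke\cdot y$. The condition $\alpha<\alpha_*$ means $q(3-\beta)<1$, that is, $q\ell<\lambda$. Fix an even $n>\ell$ and set
$$g=\min\{w^\ell,\ u^\ell(|y+e|^n-3^n)\},\qquad Y=r^\lambda+Ag.$$

Where the first branch is active, $|v|\ge2u$. So $w\to\infty$ and $|\nabla U|\le2^{1-\beta}w^{\beta-1}$. Thus $Lg\le-cw^k$, while $Lr^\lambda\le Cw^k$.

Where the second branch is active, $y$ is bounded, so $r\to\infty$ and $|e|\to1$. The terms $v\cdot\nabla_xg=O(u^{\ell+1}/r)$ and $\Delta_vg=O(u^{\ell-2})$ are $o(u^k)$. Therefore
$$u^{-k}Lg=-n|y+e|^{n-2}(y+e)\cdot(|y|^{\beta-2}y+e)+o(1).$$
The map $y\mapsto|y|^{\beta-2}y$ is strictly monotone. So the right side is at most $o(1)$, and at most $-c$ when $|y+e|\ge\frac12$. When $|y+e|\le\frac12$ we have $e\cdot y\le-\frac12+o(1)$.

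For large $A$ it follows that $LY\le-c(u+w)^k$ on both branches. Also
$$Y\asymp r^\lambda+w^\ell\gtrsim(u+w)^\ell,\qquad|\nabla_vY|\lesssim(u+w)^{\ell-1}.$$
Apply (3.1) to $\Phi=Y^{\beta/\ell}\asymp N$. For $\beta\ge\frac32$ we get
$$\mathcal H[\Phi]\le-cw^{2\beta-2}.\tag{3.3}$$
For $\beta<\frac32$ we have $k=\lambda=1$ and $u+w\gtrsim Y^q$. Hence $\mathcal H[\Phi]\le-cN^{1-(1-q)/s}$, and indeed $\gamma=\min(1,s/(1-q))$.

### 3.4. The case $\alpha<1$, or $\alpha=1<\beta$

Here $s\le\alpha\le1$ and $\gamma=s/(2-\alpha)$. We need the following form of Bouin's cell lemma [1], and include a proof. Set $p=\beta+3$.

**Lemma 4.** There is a smooth $\chi:\mathbb R^d\to\mathbb R^d$ with $(\Delta_v-b\cdot\nabla_v)\chi=-v$ and $|\chi|+|D\chi|\lesssim w^p$, such that $D\chi(v)$ is symmetric positive definite for every $v$.

*Proof.* Seek $\chi=P(|v|)v$. Viewed as a radial function on $\mathbb R^{d+2}$, $P$ must solve
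$$\Delta P-b\cdot\nabla P-w^{\beta-2}P=-1.$$
Zero is a subsolution, and $C+w^2$ is a supersolution for large $C$. Dirichlet problems on increasing balls give a smooth radial solution with $0<P\le C+w^2$. Interior estimates on balls of radius $w^{-\beta}$ give $|\nabla P|\lesssim w^{\beta+2}$.

The matrix $D\chi$ is symmetric, with eigenvalues among $P$ and $g'$, where $g(t)=tP(t)$. Let $m=t^{d-1}e^{-B}$ and $h=mg'$. The equation reads $h'=m((d-1)g/t^2-t)$, so
$$(t^2h'/m)'=(d-1)h/m-3t^2.$$
This excludes a nonpositive local minimum of $h$. Since $h>0$ for small $t>0$ and $h\to0$ at infinity, $h>0$ on $(0,\infty)$. ∎

We first construct a min-function $\Phi_{\rm out}\asymp N$, a function $\phi(r)$ and a number $w_0$ such that:

- **(O1)** $\mathcal H[\Phi_{\rm out}]\le-cN^{1-1/\gamma}$ where $w\ge w_0$.
- **(O2)** $\phi\asymp r^s$, $\phi'\asymp r^{s-1}$ and $|\phi''|\lesssim r^{s-2}$.
- **(O3)** $0\le\Phi_{\rm out}-\phi\lesssim w^\beta+r^{-s}w^2$.

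**The outer function outside (S).** Let $U_0=U$ if $\beta\le1$, and $U_0=0$ otherwise. Put
$$\mathcal E=\tfrac12w^2+U_0,\quad\ell=\max(\beta/\alpha,3-\beta),\quad\sigma=\beta/\ell\le1,\quad Y=r+A\mathcal E^{\ell/2},$$
$$\Phi_{\rm out}=Y^\sigma,\qquad\phi=(r+AU_0^{\ell/2})^\sigma.$$
Then $\Phi_{\rm out}\asymp r^\sigma+U_0^{\beta/2}+w^\beta\asymp N$, and (O2) holds. Minkowski's inequality with exponent $1/\sigma$ gives $\Phi_{\rm out}-\phi\le A^\sigma(\mathcal E^{\beta/2}-U_0^{\beta/2})\lesssim w^\beta$. This proves (O3).

Let $Q=\mathcal E^{\ell/2-1}w^\beta\gtrsim w^{\ell+\beta-2}\ge w$. For $w\ge w_0$ we have $L\mathcal E^{\ell/2}\le-cQ$. This follows from (2.1) if $\beta\le1$, and from $|\nabla U|\le1$ if $\beta>1$. So $LY\le-Q$ for large $A$. Moreover $Y^{\sigma-1}|\nabla_vY|^2\lesssim Q\,(w^2/\mathcal E)^{1-\beta/2}\lesssim Q$. By (3.1),
$$\mathcal H[\Phi_{\rm out}]\le-cY^{\sigma-1}Q\qquad(w\ge w_0).\tag{3.4}$$
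Since $s(2-\beta)\le\beta$, we have $Y/Q\lesssim r+w^{2-\beta}\lesssim N^{1/s}\le N^{1/\gamma}$. This proves (O1).

**The outer function in (S).** Whenever $\alpha_*<\alpha<1$ (so $\beta<1$), define
$$u=F^{-1/(1-\beta)},\qquad\omega=\frac u{\sqrt E},\qquad\theta_0=\frac14-\frac{(1-2\beta)(1-\alpha)}{2\alpha(1-\beta)}.$$
Thus $u=u(E)$ is the speed at which friction balances the force $F$. Comparing powers of $E$ gives
$$u\to\infty,\quad\omega\to0,\quad E^{\theta_0}\asymp u^\beta\omega^{-1/2}=E^{\beta/2}\omega^{\beta-1/2},\quad E^{2\theta_0-3/2}\asymp u^\beta/R.\tag{3.5}$$
In (S), $N=E^{\theta_0}$ and $\theta_0<\frac14$. Let $\varsigma:\mathbb R\to[-1,1]$ be smooth, with $\varsigma(v)=\operatorname{sgn}v$ for $|v|\ge1$. Set
$$\Phi_{\rm out}=E^{\theta_0}+\min\{w^\beta,\ \delta u^\beta(2-\varsigma(v)x/R)\},\qquad\phi=U^{\theta_0}.$$
Then $\Phi_{\rm out}\asymp N$ and (O2) holds. Concavity gives (O3).

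On the first branch, $w^\beta\le3\delta u^\beta$. Hence $r\sim R$, and $|U'|\le\frac14w^{\beta-1}$ for small $\delta$. So $Lw^\beta\le-cw^{2\beta-2}$ for $w\ge w_0$. This absorbs the gradient term, because $|\partial_vE^{\theta_0}|\lesssim\omega^{3/2}w^{\beta-1}$. By (2.1), $\mathcal H[\Phi_{\rm out}]\le-cE^{\theta_0-1}$.

On the second branch, $w\to\infty$. The branch is locally a function $g(E,x)$ with $\partial_Eg\sim\theta_0E^{\theta_0-1}$ and $|\partial_E^2g|\lesssim E^{\theta_0-2}$. By (3.5),
$$Lg\le-\delta|v|u^\beta/R-cE^{\theta_0-1}w^\beta,\qquad|\partial_vg|^2\lesssim|v|E^{2\theta_0-3/2}\asymp|v|u^\beta/R.$$
Again $\mathcal H[\Phi_{\rm out}]\le-cE^{\theta_0-1}$. As $N^{1/\gamma}=E^{(2-\alpha)/\alpha}\ge E$, this proves (O1).

**The inner function.** Fix $\eta>0$ with $\eta p<s$, and with $\eta<1-\alpha$ if $\alpha<1$. Fix $n>2p+2/\eta$, and let $\mathcal I=\{w\le r^\eta\}$. On $\mathcal I$, $|v\cdot\nabla U|$ is at most $1$ if $\alpha<1$, and at most $w$ if $\alpha=1<\beta$. Hence
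$$Lw^n\le C_1-c_1w^{n+\beta-2}\quad\text{on }\mathcal I.\tag{3.6}$$
With $\mathcal D=r^{s+\alpha-2}$, define
$$\Phi_{\rm in}=\phi+\nabla\phi\cdot\chi-Mr^{s-1}+\varepsilon\mathcal Dw^n.$$
The cell equation cancels $v\cdot\nabla\phi$, leaving
$$L\Phi_{\rm in}=-\nabla\phi\cdot D\chi\,\nabla U+\varepsilon\mathcal D\,Lw^n+O\big(r^{s-2}w^{p+1}+\mathcal Dw^{n+1}/r\big).$$
The first term is at most $-c\mathcal D\mu(v)$, where $\mu(v)>0$ is the least eigenvalue of $D\chi(v)$. On $\mathcal I$ the error is $o(\mathcal Dw^{n+\beta-2})$, since $3\eta<1$. Choose $\varepsilon$, independently of $M$, so that $\varepsilon(C_1-\frac12c_1w^{n+\beta-2})\le c\mu(v)$ for all $v$. Then
$$L\Phi_{\rm in}\le-c\mathcal Dw^{n+\beta-2}\quad\text{on }\mathcal I.\tag{3.7}$$
Next choose $M$ so large that
$$\Phi_{\rm in}+r^{s-1}w<\phi\le\Phi_{\rm out}\quad\text{where }w\le w_0.\tag{3.8}$$

Consider the set $\mathcal J=\{\Phi_{\rm in}\le\Phi_{\rm out}+r^{s-1}w\}$. By (O3), on $\mathcal J$,
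$$\mathcal Dw^n\lesssim w^\beta+r^{-s}w^2+r^{s-1}w^p.$$
This first gives $w^{n-p}\lesssim r^2$, so $\mathcal J\subset\mathcal I$. Then $r^{-s}w^2\le1$ and $r^{s-1}w^p\le(\mathcal Dw^n)^{1/2}$, so it also gives $\mathcal Dw^n\lesssim w^\beta$. Consequently
$$|\nabla_v\Phi_{\rm in}|^2\lesssim\mathcal Dw^{2p}+\mathcal D^2w^{2n-2}\lesssim\mathcal Dw^{n+\beta-2}\quad\text{on }\mathcal J.$$
So $\mathcal H[\Phi_{\rm in}]\le-c\mathcal D$ on $\mathcal J$. There we also have $\Phi_{\rm in}\asymp r^s\asymp N$ and $\mathcal D\asymp N^{1-1/\gamma}$. By (3.8) and (O1), $\Phi=\min(\Phi_{\rm in},\Phi_{\rm out})$ has the required properties. Proposition 3 is proved. ∎

## 4. The upper bounds

Multiply the branches of $\Phi$ by a smooth cutoff vanishing on a large ball, and put $m=e^{\kappa\Phi}\ge1$. Let $\varphi(y)=cy(C+\log y)^{1-1/\gamma}$, with $C$ so large that $\varphi$ is increasing and concave on $[1,\infty)$. By Proposition 3, active branches satisfy $Lm\le C'\mathbf 1_{\mathcal K}-\varphi(m)$ for a compact set $\mathcal K$.

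In Tanaka's formula for a minimum, the local time terms are nonpositive. Hence
$$m(Z_t)+\int_0^t\big(\varphi(m)-C'\mathbf 1_{\mathcal K}\big)(Z_{t'})\,dt'$$
is a supermartingale.

For $\gamma<1$ we apply the theorem of Douc, Fort and Guillin [6, §3.3]. Given this supermartingale property and (2.2), it yields a unique invariant probability $\pi$, with $\pi(\varphi(m))<\infty$ and
$$\|P_t(z,\cdot)-\pi\|_{TV}\le\frac{Cm(z)}{\varphi(H^{-1}(t))},\qquad H(y)=\int_1^y\frac{dy'}{\varphi(y')}.$$
Here $\varphi(H^{-1}(t))\gtrsim e^{ct^\gamma}$. For $\gamma=1$ we have $P_1m\le e^{-c}m+C$, and Harris's theorem [10] gives the same conclusions. Since $\kappa$ can be arbitrarily small, Theorem 2(a) follows. We also obtain $\int e^{cN}G<\infty$.

For the pointwise bound we use the local estimate of Guerand and Mouhot [8, §2]. If $f\ge0$ is smooth and satisfies $\partial_tf+v\cdot\nabla_xf\le\Delta_vf+a\cdot\nabla_vf$, with $|a|\le1$, on $Q_1=(-1,0]\times B_1\times B_1$, then $f(0)\le C_d\|f\|_{L^1(Q_1)}$.

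Given $z_0=(x_0,v_0)$, this applies to
$$f(t,x,v)=e^{-t}G(x_0+\delta^2tv_0+\delta^3x,\ v_0+\delta v),\qquad\delta=c(1+|z_0|)^{-\alpha-\beta-1}.$$
Indeed $a=\delta(b+\nabla U)$, and the factor $e^{-t}$ absorbs the coefficient $\delta^2\nabla\cdot b$. Thus
$$G(z_0)\le C\delta^{-4d}\,\pi(\{|z-z_0|\le3\})\le Ce^{-cN(z_0)}.$$
This is the upper bound of Theorem 1.

## 5. The lower bound on the steady state

Define
$$\mathcal A[\Theta]=T\Theta+\Delta_v\Theta+b\cdot\nabla_v\Theta-|\nabla_v\Theta|^2-\nabla\cdot b.$$

**Lemma 5.** If a min-function $\Theta\asymp N$ satisfies $\mathcal A[\Theta]<0$ outside a compact set, then $G\ge ce^{-CN}$ everywhere.

*Proof.* Put $g(x,v)=e^{-\Theta(x,-v)}$. On active branches, $L^*g=-g\,\mathcal A[\Theta](x,-v)>0$. Take a large $\rho$, and then $C$ such that $CG>g$ on $\{\rho\le|z|\le\rho+1\}$. Let $h=(g-CG)_+$ for $|z|\ge\rho$, and $h=0$ elsewhere.

Locally, $h$ is the maximum of finitely many smooth functions $h_i$ with $L^*h_i\ge0$. By convexity, $L^*(\varepsilon\log\sum_ie^{h_i/\varepsilon})\ge-O(\varepsilon)$ locally. Letting $\varepsilon\to0$ shows that $L^*h$ is a nonnegative measure. All moments of $h$ are finite, so testing against cutoffs $\psi(z/n)$ shows that this measure has zero mass. Thus $L^*h=0$.

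By Echeverría's theorem [7, Theorem 4.9.17], a finite measure annihilating $L(C_c^\infty)$ is invariant, since the martingale problem is well posed. So $h$ is a multiple of $G$. It vanishes on a ball, so $h=0$ and $g\le CG$ outside that ball. On the ball, $G$ is bounded below. ∎

We now construct $\Theta$ in every regime, using two criteria. First, completing the square gives
$$\mathcal A[\Theta]\le L\Theta+|b|^2-\nabla\cdot b\le L\Theta+Cw^{2\beta-2}.\tag{5.1}$$
Second, $\mathcal A[K\Theta]\le K(T\Theta+\Delta_v\Theta)-\frac12K^2|\nabla_v\Theta|^2+Cw^{2\beta-2}$. So $\mathcal A[K\Theta]<0$ for all large $K$ on any set where
$$T\Theta+\Delta_v\Theta\le C|\nabla_v\Theta|^2-cw^{2\beta-2}.\tag{5.2}$$

### 5.1. Regime (V), and (H) with $\beta\ge1$

By (3.2) and (3.3), $L\Phi\le-cw^{2\beta-2}$. By (5.1), $\Theta=K\Phi$ works for large $K$.

### 5.2. Regime (D)

Use the functions of §3.4, where now $s=\sigma=\alpha$ and $\ell=\beta/\alpha>1$. For small $\delta$ and then large $K$, take
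$$\Theta=\min\{B-v\cdot\nabla U+K\Phi_{\rm in},\ \ B+K\Phi_{\rm out},\ \ (K+\delta)\Phi_{\rm out}\}.$$
We use (5.1) and the identity $LB=\nabla\cdot b-|b|^2-b\cdot\nabla U$.

The first branch is active only in $\mathcal J$. There $\mathcal D=r^{2\alpha-2}$, and (3.7) gives
$$\mathcal A[\Theta]\le KL\Phi_{\rm in}+|\nabla U|^2-v\cdot D^2U\,v\le KL\Phi_{\rm in}+C\mathcal Dw^2<0.$$

Where the second branch is active, $w\ge w_0$ by (3.8), and $B\le\delta\Phi_{\rm out}$. The latter forces $Y\asymp r$. By (3.4),
$$\mathcal A[\Theta]\le KL\Phi_{\rm out}-b\cdot\nabla U\le r^{\alpha-1}(-cKw^{\ell+\beta-2}+w^{\beta-1})<0.$$

Where the third branch is active, $B\ge\delta\Phi_{\rm out}$, so $Y\asymp w^\ell$. Then (3.4) gives $L\Phi_{\rm out}\le-cw^{2\beta-2}$, and (5.1) applies.

In all three regions $\Theta\asymp N$.

### 5.3. Regime (J)

Put $\ell=3-\beta$ and $\rho=(r^2+E^\ell)^{1/(2\ell)}$. Since $\alpha\le\alpha_*$, we have $\rho\asymp r^{1/\ell}+w$. For small $\varepsilon$, set
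$$y=x/\rho^\ell,\qquad\zeta=w/\rho,\qquad P=w^{\beta-1}y\cdot v,\qquad\Theta=\rho^\beta+\varepsilon P\asymp N.$$
Note that $|y|\le1$. The matrix $\mathsf M=D_v(w^{\beta-1}v)$ is symmetric, its eigenvalues are $\asymp w^{\beta-1}$, and $\mathsf Mv$ is parallel to $v$. We have
$$TP=\rho^{-\ell}w^{\beta-1}\big(|v|^2-(y\cdot v)^2\big)-\nabla U\cdot\mathsf My\le\rho^{-\ell}w^{\beta-1}|v|^2.$$
Also $|\nabla_v\rho|\lesssim1$ and $|\Delta_v\rho|\lesssim1/\rho$. Since $\beta<\frac32$, it follows that
$$T\Theta\le\rho^{2\beta-3}\big(\tfrac\beta\ell\,y\cdot v+C\varepsilon|v|\big)\le Cw^{2\beta-2},\qquad|\Delta_v\Theta|\lesssim w^{\beta-2}.\tag{5.3}$$
From $\nabla_v\rho=\frac12\rho^{1-2\ell}E^{\ell-1}v$ we obtain $\nabla_v\Theta=\mathsf M(av+\varepsilon y)$, with a scalar $a\asymp w^{1-\beta}\rho^{\beta-2\ell}E^{\ell-1}$. In particular,
$$c\,\zeta^{2\ell-\beta}\le aw\le C\zeta^{2-\beta},\tag{5.4}$$
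uniformly in small $\varepsilon$. Fix $\zeta_0>0$ and $c_0\in(0,\frac12)$ such that $\zeta\le\zeta_0$ implies $|y|\ge2c_0$.

If $|av+\varepsilon y|\ge c_0\varepsilon$, then $|\nabla_v\Theta|\gtrsim w^{\beta-1}$, and (5.3) gives (5.2).

Otherwise $a|v|\le2\varepsilon$. For small $\varepsilon$ this forces $\zeta\le\zeta_0$: use (5.4) if $|v|\ge1$, and $\rho\to\infty$ if $|v|\le1$. Hence $|av+\varepsilon y|\le\varepsilon|y|/2$. This implies $y\cdot v\le-c_0|v|$ and $a|v|\ge c_0\varepsilon$. By (5.4), $w\asymp\rho$. Now (5.3) gives $T\Theta+\Delta_v\Theta\le-cw^{2\beta-2}$, so (5.2) holds again.

It remains to treat $\beta<1$ with $\alpha>\alpha_*$.

### 5.4. The case $\beta<1$, $\alpha>\alpha_*$, $d\ge2$

We use conservation of angular momentum. Let $\Lambda=E^{(\beta-1)/2}$ and $\tau=|x|/R\le1$. Write $v_\perp$ for the component of $v$ orthogonal to $x$, and put
$$J=1+\frac{|x|^2|v|^2-(x\cdot v)^2}{R^2}=1+\tau^2|v_\perp|^2\le w^2,$$
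$$\Theta=E^{\beta/2}+E^{\beta-2}x\cdot v-\varepsilon J^{\beta/2}.$$
As $R=o(E^{(3-\beta)/2})$, the middle term is $o(E^{\beta/2})$ and its $v$-gradient is $o(\Lambda)$. So $\Theta\asymp N$ for small $\varepsilon$. Since $TJ=0$, (2.3) gives $T\Theta\le2\Lambda^2$, and $T\Theta\le-c\Lambda^2$ where $\xi\le\xi_0$.

We compute
$$\nabla_vJ=2\tau^2v_\perp-\frac{2(J-1)}{\alpha E}\,v,\qquad\Delta_vJ=2(d-1)\tau^2+O(J/E).$$
Let $q=\beta J^{\beta/2-1}\tau^2v_\perp$, so that $|q|^2=\beta^2\tau^2J^{\beta-2}(J-1)$. Then
$$\nabla_v\Theta=-\varepsilon q+O(\Lambda),\qquad\Delta_v\Theta\le-\varepsilon\beta\tau^2J^{\beta/2-1}+C\varepsilon J^{-\beta/2}|q|^2+o(\Lambda^2).$$

Where $\xi\ge\xi_0$, we have $v\cdot\nabla_v\Theta\ge(\frac\beta2\xi_0^2-C\varepsilon-o(1))E^{\beta/2}$. For small $\varepsilon$, this gives $|\nabla_v\Theta|\gtrsim\Lambda\asymp w^{\beta-1}$. Hence also $|q|\lesssim|\nabla_v\Theta|$, and (5.2) holds.

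Where $\xi\le\xi_0$, we have $\tau\asymp1$. Choose $\delta$ small, and then $\delta'$ small.

- If $J\le1+\delta$, then $\Delta_v\Theta\le-c\le-cw^{2\beta-2}$.
- If $1+\delta\le J\le\delta'E$, then $|q|\asymp J^{(\beta-1)/2}$, and $\varepsilon q$ dominates the term $O(\Lambda)$. So $|\nabla_v\Theta|\gtrsim|q|\gtrsim w^{\beta-1}$.
- If $J\ge\delta'E$, then $w^{\beta-1}+|q|\lesssim\Lambda$ and $\Delta_v\Theta\le o(\Lambda^2)$.

Together with $T\Theta\le-c\Lambda^2$, each alternative gives (5.2).

### 5.5. The case $d=1$, $\alpha_*<\alpha<1$

Use $u,\omega,\theta_0$ from (3.5). Let $\theta=\max(\beta/2,\theta_0)$ and $\Lambda=E^{\theta-1/2}$. By (3.5), $N\asymp E^\theta$ and $\Lambda/F\lesssim\omega^{1-\beta}+\omega^{1/2}\to0$. Define
$$h(E,v)=\frac{\Lambda^2}F+\frac{u\,w^{\beta-1}}{u+w},\qquad H(E,v)=\int_0^vh(E,v')\,dv',\qquad\Theta=E^\theta+\frac xR\,H,$$
where the integral is taken at fixed $E$. By (3.5),
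$$|H|\lesssim\Lambda^2\sqrt E/F+u^\beta\lesssim\Lambda^2\sqrt E/F=o(E^\theta).$$
Each $E$-derivative of $H/R$ or $h/R$ gains a factor $O(1/E)$. Therefore
$$T\Theta\le C\xi\Lambda^2-\frac{xU'}Rh,\qquad\partial_v\Theta=(\theta+o(1))E^{\theta-1}v+\frac xRh,\qquad|\partial_v^2\Theta|\lesssim E^{\theta-1}+\frac hw.$$

*Where $w\ge Mu$ and $\xi\le\xi_0$.* Here $xU'/R\ge cF$. Also $|b|+1/w\le2M^{\beta-1}F$ and $E^{\theta-1}w^\beta\le\xi^\beta\Lambda^2$. Fix $M$ large. Dropping the negative square in $\mathcal A$, we get
$$\mathcal A[K\Theta]\le K(C\xi_0^\beta\Lambda^2-cFh)+Cw^{\beta-2}.$$
Since $Fu=u^\beta\ge1$, we have $Fh\ge\Lambda^2+\frac12w^{\beta-2}$. So the right side is negative for small $\xi_0$ and all large $K$.

*Where $w\le Mu$.* Here $|x|\sim R$ and $h\gtrsim w^{\beta-1}\gtrsim F$, while $\Lambda=o(F)$. So $|\partial_v\Theta|\gtrsim h$ and $T\Theta+\partial_v^2\Theta\le Ch^2$. Thus (5.2) holds.

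*Where $\xi\ge\xi_0$.* Here $h=o(\Lambda)$. So $|\partial_v\Theta|\gtrsim\Lambda\gtrsim w^{\beta-1}$ and $T\Theta+\partial_v^2\Theta\le C\Lambda^2$. Again (5.2) holds.

### 5.6. The case $d=1$, $\beta<1\le\alpha$

Let $\Lambda=E^{(\beta-1)/2}$. The operator $\mathcal A$ commutes with $z\mapsto-z$. We define $\Theta$ for $x\ge0$ and extend it by this symmetry.

Where $x\ge R/4$, we have $U'\asymp F\ge1$, $|U''|\lesssim F/R$ and $\|b\|_\infty\le(1-c)U'$. There we set
$$g(x,v)=\int_0^\infty\exp\big(-y+B(v+y/U')-B(v)\big)\,dy.$$
This solves the constant-flux equation $\partial_vg+(b-U')g=-U'$. Differentiating that equation in $v$ shows that $\mathcal A[-\log g]=-v\,\partial_x\log g$.

The exponent in the integral lies between $-2y$ and $-cy$, so $g\asymp1$. Differentiate under the integral, using $|b^{(j)}(v+y)|\lesssim w^{\beta-1-j}(1+|y|)^3$ for $j\le2$. This gives
$$|\log g|+R\,|\partial_x\log g|\lesssim\frac{w^{\beta-1}}F,\qquad|\partial_v\log g|+|\partial_v^2\log g|\lesssim\frac{w^{\beta-2}}F.\tag{5.5}$$

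Let $\psi$ be smooth, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. Put $k(v)=\int_0^ve^{-M\arctan y}\,dy$ and
$$\Psi=E^{\beta/2}+\psi(x/R)\frac{\Lambda^2}Fk(v),\qquad\Xi=-\psi(x/R)\log g,\qquad\Theta=K\Psi+\Xi\asymp N.$$

*Where $\xi\le\xi_0$,* with $\xi_0$ small, $\psi=1$. Let $\tilde b=b+2\partial_v\log g$ and $\tilde L=T+\partial_v^2+\tilde b\,\partial_v$. Expanding the square in $\mathcal A$ gives
$$\mathcal A[\Theta]\le K\tilde L\Psi-v\,\partial_x\log g=K\tilde L\Psi+o(\Lambda^2).$$
For a fixed large $M$,
$$\tilde Lk=k'(\tilde b-U'-Mw^{-2})\le k'(-cF+Cw^{\beta-2}-Mw^{-2})\le-c'F.$$
For every real $\lambda$ we have $|\tilde LE^\lambda|\lesssim E^{\lambda-1}w^\beta$. Hence
$$\tilde L\Psi\le\big(C\xi^\beta-c'+Cw^{1+\beta}/E\big)\Lambda^2.$$
As $w^{1+\beta}=o(E)$, we get $\mathcal A[\Theta]<0$ for small $\xi_0$ and every $K\ge1$.

*Where $\xi\ge\xi_0$,* (5.5) shows that $T\Xi$, $\partial_v\Xi$ and $\partial_v^2\Xi$ are $O(E^{\beta/2-1})=o(\Lambda^2)$. Moreover $|T\Psi|+|\partial_v^2\Psi|\lesssim\Lambda^2$, $|\partial_v\Psi|\asymp\Lambda$ and $|b|\lesssim\Lambda$. Thus $\mathcal A[\Theta]\le(CK-cK^2)\Lambda^2<0$ for large $K$.

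All regimes are now covered, and Lemma 5 completes the proof of Theorem 1. ∎

## 6. Optimality of the rate

Assume $\gamma<1$. Let $\mathcal K$ be the closed unit ball of $\mathbb R^{2d}$.

**Lemma 6.** For large $t$, $\ \mathbb P_\pi(Z\text{ avoids }\mathcal K\text{ during }[0,t])\ge e^{-C_0t^\gamma}$.

*Proof.* By Theorem 1, it suffices to find a set of starting points of volume $\gtrsim1$ on which $N\lesssim t^\gamma$, and from which the avoidance probability is at least $e^{-Ct^\gamma}$. We follow the four cases in the definition of $\gamma$. In the first three, $\varepsilon$ is small and fixed, and Markov's inequality gives avoidance probability at least $\frac12$.

*(i) $\alpha<1$.* Define $\rho$ by $t=\varepsilon\rho^{2-\alpha}$. Start in $\{2\rho\le|x|\le3\rho,\ |v|\le1\}$, where $N\lesssim\rho^s\asymp t^\gamma$. With $\eta,n,p$ as in §3.4, let $\tau$ be the minimum of $t$ and the first time that $|X-x|=\rho$ or $w=\rho^\eta$. By (3.6),
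$$\mathbb E\,w_\tau^n+c_1\mathbb E\int_0^\tau w^{n+\beta-2}\le Ct.$$
So $\mathbb P(w_\tau=\rho^\eta)\le C\rho^{2-n\eta}\to0$. By Lemma 4,
$$d(X+\chi(V))=-D\chi\,\nabla U\,dt+\sqrt2\,D\chi\,dW.$$
Therefore $\mathbb E|X_\tau-x|\le C(\rho^{\eta p}+\rho^{\alpha-1}t+\sqrt t)=(C\varepsilon+o(1))\rho$.

*(ii) $\beta<1\le\alpha$.* Let $t=\varepsilon\rho^{1-\beta/2}$. Start in $\{2\rho\le E\le3\rho\}$, where $N\lesssim\rho^{\beta/2}\asymp t^\gamma$. Let $\tau$ be the minimum of $t$ and the first time that the energy has changed by $\rho$. Since $|LE|\lesssim E^{\beta/2}$ and $|\nabla_vE|^2\le2E$,
$$\mathbb E|E(Z_\tau)-E(Z_0)|\le C(\rho^{\beta/2}t+\sqrt{\rho t})=(C\varepsilon+o(1))\rho.$$

*(iii) $1<\beta<\frac32$ and $\alpha\ge1$.* Let $q=(\alpha-1)/(\beta-1)$, so that $\gamma=s/(1-q)$. Let $t=\varepsilon\rho^{1-q}$ and start as in (i). Let $\tau$ be the minimum of $t$ and the first time that $|X-x|=\rho$.

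Before $\tau$, Young's inequality gives $Lw^2\le C\rho^{q\beta}-cw^\beta$. So $\mathbb E\int_0^\tau w^\beta\le C\rho^{q\beta}t$. By Hölder's inequality, $\mathbb E|X_\tau-x|\le C\rho^qt=C\varepsilon\rho$.

*(iv) $\alpha=\beta=1$.* Put $u=t^{1/5}$, $\rho=3ut$, $v_*=-2u\nabla U$ and $y=v-v_*$. Start in $\{2\rho\le|x|\le3\rho,\ |y|\le u/2\}$, where $N\lesssim t^{3/5}$. Let $\tau$ be the first time that $|y|=u$.

Before $\tau\wedge t$ we have $|V|\le3u$ and $|X|\ge\rho$, and hence $|b(v_*)+\nabla U|\lesssim u^{-2}$. Since $b$ is monotone,
$$L|y|^2=2d-2y\cdot(b(v)+\nabla U)+4u\,y\cdot D^2U\,v\le2d+C/u+Cu^3/\rho\le C_1.$$
So $h=1-|y|^2/u^2$ satisfies
$$L(h^2)\ge u^{-2}\big(-2C_1h+8(1-h)\big)\ge-Cu^{-2}h^2.$$
As $h$ vanishes at time $\tau$, optional stopping gives $\mathbb P(\tau>t)\ge\frac9{16}e^{-Ct/u^2}=\frac9{16}e^{-Ct^{3/5}}$. ∎

**Proof of Theorem 2(b).** Let $\mu=f_0\,dz$ and $\delta_n=\|f_n-G\|_{L^1}$. This sequence is nonincreasing, and $\delta_n\le Ce^{-c_0n^\gamma}$ by part (a). By (2.2), for some $\varepsilon\in(0,1)$ the kernel
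$$Q(z,\cdot)=P_1(z,\cdot)-\varepsilon\mathbf 1_{\mathcal K}(z)\mu$$
is nonnegative. Let $\nu_n=\pi Q^n$, let $q_n$ be its mass, and put $a_n=q_n-q_{n+1}=\varepsilon\nu_n(\mathcal K)$. Since $Q=P_1$ off $\mathcal K$, Lemma 6 gives $q_n\ge e^{-C_0n^\gamma}$ for large $n$.

Iterating $\nu_{n+1}=\nu_nP_1-a_n\mu$ gives
$$\nu_n=q_n\pi-\sum_{j<n}a_j(\mu P_{n-1-j}-\pi).$$
Evaluating on $\mathcal K$, we obtain
$$\pi(\mathcal K)\,q_n\le\varepsilon^{-1}a_n+\sum_{j<n}a_j\delta_{n-1-j}.\tag{6.1}$$
For $\lambda>0$ and an integer $M$, put
$$I=\sum_{j=0}^Me^{\lambda j}q_j,\qquad S=\sum_{j=0}^{M-1}e^{\lambda(j+1)}\delta_j.$$
Summation by parts gives $\sum_{j\le M}e^{\lambda j}a_j\le1+\lambda I$. Multiply (6.1) by $e^{\lambda n}$, sum over $n\le M$, and divide by $I$:
$$\pi(\mathcal K)\le(I^{-1}+\lambda)(\varepsilon^{-1}+S).\tag{6.2}$$

Since $\gamma<1$, we can fix an integer $A\ge2$ with $c_0A/2>C_0A^\gamma$. Take $M=An$ and $\lambda=\frac12c_0n^{\gamma-1}$, and let $n\to\infty$. Then $\lambda\to0$ and $I\ge e^{\lambda M}q_M\to\infty$. So (6.2) forces $S\to\infty$.

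For $j<n$ we have $\lambda j\le\frac12c_0j^\gamma$, so these terms of $S$ have a sum bounded independently of $n$. By monotonicity, the remaining terms sum to at most $Me^{\lambda M}\delta_n$. For all large $n$, therefore,
$$\delta_n\ge(An)^{-1}e^{-c_0An^\gamma/2}.$$
Since $\|f_t-G\|_{L^1}$ is nonincreasing, the lower bound extends to all $t\ge0$ after adjusting the constants. ∎
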